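# Many-body collision theory in flat bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisions among arbitrarily many particles in a flat band. We first prove that the scattering states at the flat-band energy are projections onto the null space of the interaction, with or without a gap, for all but countably many couplings. Exceptions do occur, already on the sawtooth lattice. We then treat the other energies for one minority particle and any number of flat-band fermions or bosons, which recoil when struck. We prove asymptotic completeness and absence of singular continuous spectrum, except where a subcluster is bound in the continuum or has planar Fermi surfaces. Neither obstruction affects three flat-band particles. We also exclude both, for every particle number, across a whole band of two models in dimension $d\ge2$, one of them a contact interaction of arbitrary strength. A four-body example shows that the condition on Fermi surfaces cannot be dropped.

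## I. Introduction

Collision theory rests on the expectation that particles which are not bound eventually fly apart. In ordinary media the kinetic energy sees to this. In a flat band an isolated particle does not move at all, and it is not clear that a collision ever ends. Such bands are central to the theory of ferromagnetism [1], and have been built with electrons, cold atoms and light [2].

Valiente and Zinner [3] studied impurity and two-body scattering in a gapped flat band. They found that the on-shell T-matrix vanishes and that the incident wave is projected onto the null space of the band-projected potential. They also remarked that this extends to more particles at low density.

Away from the flat-band energy there is real motion. Interactions produce mobile pairs [4], and larger bound clusters have been computed [5]. In special lattices local symmetries freeze the unpaired particles [6]. In general, however, a passing cluster displaces them, and it may return to do so again.

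For quadratic kinetic energy and short-range forces, every state splits into bound states and freely moving clusters [7]. This is asymptotic completeness. There are versions for two particles with other dispersions [8] and for certain systems in magnetic fields [9]. Closest to our problem is the abstract theory of Pushnitski and Yafaev [10] for sums of operators whose pairwise products are compact and smooth. That structure fits three flat-band particles but is lost with four. We know of no completeness theorem for arbitrarily many recoiling flat-band particles.

In this paper we obtain one. In Section II we prove the projection formula of Ref. [3] for any particle number without a gap, and show that it has exceptions. In Section III we prove completeness for the $(M+1)$-body problem outside an explicit set of energies. We then derive unconditional results for three particles and, for every $M$, in two concrete models. We end with a four-body collision that never finishes.

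## II. Potential scattering

Consider a lattice with finitely many sites per cell of $\mathbb Z^d$. Its bounded periodic Hamiltonian $h$ has a flat band at zero energy, with projector $p$. This band may be degenerate and may touch or cross other bands. For $N$ particles of any statistics, let $H_{\rm kin}=\sum_ih_i$ and let $P$ project onto its kernel. If $h$ has no flat band at another energy, then $P=p^{\otimes N}$.

Let $V$ and $W$ be bounded real functions of the configuration, with $W\ge0$ and with $V=0$ wherever $W=0$. They may contain impurity, pair and many-body terms. We take the potential to be $V_g=V+gW$, and denote by $\Pi$ the projector onto $\operatorname{ran}P\cap\ker W$.

For an incident wave packet $\phi=P\phi$, the Lippmann–Schwinger equation $\psi_\eta=\phi+(i\eta-H_{\rm kin})^{-1}V_g\psi_\eta$ has the solution
$$\psi_\eta=i\eta\,(i\eta-H_{\rm kin}-V_g)^{-1}\phi .$$
As $\eta\to0^+$, the spectral theorem shows that $\psi_\eta$ converges to the projection of $\phi$ onto $\ker(H_{\rm kin}+V_g)$.

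We identify this kernel by a classical argument of Aronszajn–Donoghue type (see Ref. [11]). Call $g$ exceptional if the kernel contains a vector $u_g$ with $W^{1/2}u_g\ne0$. For two exceptional values, self-adjointness gives
$$(g-g')\langle W^{1/2}u_g,W^{1/2}u_{g'}\rangle=0 .$$
The Hilbert space is separable, so only countably many $g$ are exceptional. For any other $g$, a vector in the kernel is annihilated by $W$, hence by $V$, hence by $H_{\rm kin}$. The kernel is then $\operatorname{ran}\Pi$. The same argument applies to $PV_gP$ on $\operatorname{ran}P$. Finally, the T-matrix satisfies $P\psi_\eta=\phi+P\hat T(i\eta)\phi/i\eta$. We have proved the following.

**Projection theorem.** *For every $N$ and all but countably many $g$, the null space of the band-projected potential is $\operatorname{ran}\Pi$, and for every $\phi=P\phi$,*
$$\lim_{\eta\to0^+}\psi_\eta=\Pi\phi,\qquad \lim_{\eta\to0^+}\frac{P\hat T(i\eta)\phi}{i\eta}=(\Pi-P)\phi. \tag{1}$$

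All bands have been kept, and the flat-band energy may lie inside a continuum. The second limit fixes the matrix elements that were left arbitrary in Ref. [3]. If a potential is specified by finitely many real amplitudes, take $W$ to have all of them equal to one. Fubini's theorem then gives Eq. (1) for almost every choice of amplitudes, whatever their signs.

### A. Example: Sawtooth lattice

Measured from its flat band and in units of the hopping, the sawtooth Hamiltonian is
$$h=\sum_j|b_j\rangle\langle b_j|,\qquad |b_j\rangle=|2j\rangle+\sqrt2\,|2j+1\rangle+|2j+2\rangle .$$
Put a well $V=-4$ on the sites $0,1,2$. The state $|u\rangle=|b_0\rangle-(|{-1}\rangle+|3\rangle)/\sqrt2$ has $\langle b_j|u\rangle=4\delta_{j0}$, so $(h+V)u=0$.

If the projection formula held, its adjoint would give $Pu=\Pi u$, which vanishes on the well. But the Gram matrix of the $b_j$ has symbol $4+2\cos k$, so its inverse has diagonal entries $1/\sqrt{12}$. Therefore
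$$\langle1|P|u\rangle=\sqrt2\,\bigl(1-4/\sqrt{12}\bigr)\ne0 .$$
Exceptional couplings thus occur even for one particle in a gapped band.

## III. Many-body problems

We now follow the states that the projection discards. Take one minority particle in cell $x$ and $m$ identical fermions or bosons in cells $y_1,\dots,y_m$. We write $\xi=(x,y_1,\dots,y_m)$ and suppress the finitely many orbital indices. The Hamiltonian is
$$H_m=H_0+\sum_{j=1}^mV_j . \tag{2}$$
Here $H_0$ acts on the minority particle, and $V_j$ is a fixed two-body operator acting on it and on particle $j$. Both are self-adjoint and translation invariant. Their kernels decay exponentially in the diameter of the set of initial and final positions involved.

Projecting an exponentially decaying potential onto a gapped flat band gives such a $V_j$, because $p$ decays exponentially when the hopping does. Chern bands are included. If the minority particle is also in a flat band, then $H_0=0$. The projected Hubbard model with $M$ up spins and one down spin is an example.

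We write $H_m(K)$ for the operator at total quasi-momentum $K$. In relative coordinates it is analytic in $K$. We also set
$$\Sigma_m=\bigcup_{l\le m}\operatorname{spec}H_l,\qquad \Sigma_{-1}=\emptyset .$$
For a proper subset $S$ of the majority particles, let $H_S=H_0+\sum_{j\in S}V_j$, acting on functions with the prescribed symmetry in $S$. We call the other particles spectators. At fixed $K$ we may pin one spectator at the origin. Then $H_S$ is a direct sum of copies of $H_{|S|}$ with unrestricted momentum.

We say that scattering is *complete* in an energy set $I$ if the following holds for every $K$ and for each sign of $t$. Every $\psi$ in the continuous subspace of $H_M(K)$ with energy in $I$ satisfies
$$\lim_{t\to\pm\infty}\Bigl\|e^{-iH_Mt}\psi-\sum_Se^{-iH_St}\phi_S\Bigr\|=0, \tag{3}$$
where $\phi_S$ lies in the continuous subspace of $H_S$ with energy in $I\setminus\Sigma_{|S|-1}$. Moreover, the map $\psi\mapsto(\phi_S)$ is unitary onto all such families compatible with the statistics. One bound cluster then flies away, the other particles come to rest, and the S-matrix is unitary.

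### A. Bound clusters

Let $r_1\le\dots\le r_m$ be the ordered distances $|y_j-x|$, with $r_0=0$. Fix $k\le m$ and $E\notin\Sigma_{k-1}$. Choose a Lipschitz function $\theta$ that rises from $0$ on $[0,1]$ to $1$ on $[2,\infty)$, and put
$$\Theta_T=\prod_{j\in T}\cos\vartheta_j\prod_{j\notin T}\sin\vartheta_j,\qquad \vartheta_j=\tfrac\pi2\,\theta(|y_j-x|/\rho).$$
Then $\sum_T\Theta_T^2=1$, and $\|\Theta_TH_m-H_T\Theta_T\|\to0$ as $\rho\to\infty$. If $|T|<k$, the operator $H_T-E$ is invertible. If $|T|\ge k$, then $r_k\le2\rho$ on the support of $\Theta_T$. Summing over $T$ for large $\rho$ gives the case $\lambda=1$, $z=E$ of
$$\|\lambda u\|\le C\|\lambda(H_m-z)u\|+C\|\mathbf 1(r_k\le R)\,\lambda u\|. \tag{4}$$
The estimate persists for $z$ near $E$. It also persists for symmetric, translation-invariant weights $\lambda$ whose logarithm has a small Lipschitz constant, since $\lambda H_m\lambda^{-1}-H_m$ is then small. We require only that $\lambda u$ be square summable at fixed $K$.

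For $k=m$ the last term in Eq. (4) has finite rank. Hence the spectrum of $H_m(K)$ outside $\Sigma_{m-1}$ is discrete, and it forms the bands of bound clusters. Consider a non-constant analytic branch of these eigenvalues on a ball of momenta. We call it *unidirectional* if all its regular level surfaces are pieces of hyperplanes. In $d=1$ this is always the case.

Let $\mathcal U_m$ be the set of energies on unidirectional branches. Let $\mathcal E_m$ be the set of energies in $\Sigma_{m-1}$ that are eigenvalues of $H_m(K)$ for some $K$. The energies we must avoid are
$$\mathcal X_M=\bigcup_{m\le M-2}\mathcal U_m\ \cup\bigcup_{m\le M-1}\mathcal E_m . \tag{5}$$
Only proper subsystems enter. Excluding their embedded bound states is a familiar hypothesis of stationary few-body theory [12].

### B. Cluster Green's function

Fix $k$ and $E\notin\Sigma_{k-1}$. For $\operatorname{Im}z>0$ let
$$\mathcal G(z,K)=(H_k(K)-z)^{-1},\qquad G(z;a)=\int\frac{dK}{(2\pi)^d}\,e^{iK\cdot a}\,\mathcal G(z,K).$$
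This is the kernel of $G(z)=(H_k-z)^{-1}$ for a displacement $a$ of the minority particle. We need three properties, which hold for all but countably many $E$. Band crossings are allowed.

- **(G1)** $G(z;a)$ is bounded uniformly in $a$ and in $z$ near $E$. It has a norm limit $G(E;a)$ as $z\to E$.
- **(G2)** If $\sigma$ decays exponentially in $x$ and $\operatorname{Im}\langle\sigma,G(E)\sigma\rangle=0$, then $G(E)\sigma$ is square summable. The source $\sigma$ may depend square-summably on further parameters.
- **(G3)** If $E\notin\mathcal U_k$, then $\|G(z;a)\|\to0$ in the joint limit $|a|\to\infty$, $z\to E$.

We first remove thresholds, following Gérard and Nier [13]. Locally the eigenvalues are those of a finite analytic Hermitian matrix. The pairs $(K,E)$ with a given multiplicity therefore form a semianalytic set, which is a countable union of analytic manifolds. On each of these, the analytic function $E$ has at most countably many critical values [14]. We discard them.

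At any remaining point $(K_0,E)$ there is a tangent vector $(e,\dot E)$ with $\dot E>0$. Let $Q$ be the eigenprojector. Differentiating $(H_k-E)Q=0$ along the manifold gives
$$Q\,e\cdot\nabla H_k(K_0)\,Q=\dot E\,Q .$$
Take $(K,z)$ near $(K_0,E)$, a small $s>0$ and a unit vector $u$, and put $f=(H_k(K-ise)-z)u$. If $f$ is small, then $u$ is close to $\operatorname{ran}Q$, and so $-\operatorname{Im}\langle u,f\rangle\ge cs$. The adjoint behaves in the same way. Hence
$$\|\mathcal G(z,K-ise)\|\le C/s . \tag{6}$$
If $E$ is not an eigenvalue at $K_0$, this holds for any $e$.

Let $\chi\ge0$ belong to a smooth partition of unity subordinate to these neighbourhoods. Use orthogonal coordinates $K=(K_1,K')$ with $K_1$ along $e$. Extend $\chi$ to complex $K_1$ with compact support and $\bar\partial\chi=O(s^\infty)$. By Stokes' formula, $\int\chi e^{iK_1a_1}\mathcal G\,dK_1$ becomes an area integral over the half-plane $\operatorname{Im}K_1<0$.

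In that integral, $\bar\partial\chi$ absorbs the singularity (6) and those of all $K'$-derivatives. The integral thus converges as $z\to E$ for each $a_1$. For $a_1\le0$ it decays rapidly, along with its $K'$-derivatives. The same holds for $\mathcal G^*$ when $a_1\ge0$. Writing $\mathcal G=\mathcal G^*+2i\operatorname{Im}\mathcal G$, we obtain, uniformly in $z$ and $K'$,
$$\int\chi e^{iK\cdot a}\mathcal G\,dK=2i\,\mathbf 1(a_1>0)\int\chi e^{iK\cdot a}\operatorname{Im}\mathcal G\,dK+O(|a|^{-\infty}), \tag{7}$$
$$0\le\int\chi\operatorname{Im}\mathcal G\,dK_1\le C . \tag{8}$$
Since $\operatorname{Im}\mathcal G\ge0$, (G1) follows from the Cauchy–Schwarz inequality.

For (G2), apply Eq. (7) with the smooth factor $\hat\sigma(K)$ included. The first term on the right is at most $C(\operatorname{Im}\langle\sigma,G(z)\sigma\rangle)^{1/2}$, which tends to zero. Only the rapidly decaying remainder survives.

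For (G3), consider the Fermi surface $\{K:E\in\operatorname{spec}H_k(K)\}$. Call a point on it good if the eigenvalue through it has locally constant multiplicity and the surface has a nonzero principal curvature there. The bad points form a compact set.

Changes of multiplicity lie locally in the zero set of a nonzero analytic function. So do the points of zero curvature on any branch that is neither constant nor unidirectional. Discard the countably many energies of constant branches. The bad points for all remaining $E\notin\mathcal U_k$ then lie in a single set of $\sigma$-finite $(d-1)$-dimensional measure. Locally in energy, each $K$ lies on a bounded number of Fermi surfaces. The bad points therefore have zero $(d-1)$-dimensional measure for all but countably many $E$.

By Eq. (8), we can cut out a neighbourhood of their projection onto $K'$ at an arbitrarily small cost, uniformly in $a$ and $z$. Near a good point, with branch $\epsilon(K)$ and projector $Q(K)$,
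$$\operatorname{Im}\mathcal G=Q(K)\operatorname{Im}(\epsilon(K)-z)^{-1}+O(\operatorname{Im}z).$$
The first term is an average of smooth densities on level surfaces with a nonzero principal curvature. Their Fourier transforms are $O(|a|^{-1/2})$ [15]. This proves (G3).

### C. Multiple scattering

We now combine Agmon's approach to limiting absorption with the idea of limit operators [16]. Fix $E\in\Sigma_{M-1}\setminus\mathcal X_M$, outside the countable sets discarded above. Let $k$ be the least integer with $E\in\operatorname{spec}H_k$. Below, $k<m\le M$ and $|S|=k$.

Let $n(\xi)$ be the number of ways to choose the $k$ majority particles nearest to $x$. Put $J_S=n^{-1/2}$ if $S$ is such a choice and $J_S=0$ otherwise, so that $\sum_SJ_S^2=1$. For a small $\alpha>0$ define
$$D_S=\max\Bigl\{\max_{i\in S}|y_i-x|,\ \min_{j\notin S}|y_j-x|\Bigr\},$$
$$w_S=e^{-\alpha D_S},\qquad w=e^{-\alpha r_{k+1}},\qquad\omega=e^{2\alpha r_k}w .$$
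We have $D_S\ge r_{k+1}$, with equality where $J_S\neq0$, and $w\le\omega\le w^{-1}$.

The cluster $S$ is coupled to the spectators by
$$B_S=H_SJ_S-J_SH_m=[H_S,J_S]-J_S\sum_{j\notin S}V_j .$$
The weighted operator $\tilde B_S=w_S^{-1}B_S\,\omega^{-1}$ has an exponentially decaying kernel. Indeed, the commutator connects $\xi$ to $\xi'$ only if $J_S(\xi)\ne J_S(\xi')$. In that case $r_k$, $r_{k+1}$ and $D_S$ agree up to $C|\xi-\xi'|$, so the weights cost at most $e^{C\alpha|\xi-\xi'|}$. In the second term, $|y_j-x|\ge D_S=r_{k+1}$, and the decay of $V_j$ absorbs the weights.

Call a translation-invariant kernel *local* if its absolute row and column sums are bounded, and if the contribution to them from $|\xi-\xi'|>r$ tends to zero uniformly as $r\to\infty$. By Schur's test, such an operator is bounded at each $K$ and norm continuous in $K$. Its commutator with $\theta(r_l/\rho)$ tends to zero as $\rho\to\infty$.

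Let $G_S(z)=(H_S-z)^{-1}$ and $\Gamma_S(z)=w_SG_S(z)w_S$. The kernel of $\Gamma_S$ is diagonal in the spectators and bounded by
$$w_S(\xi)\,\|G(z;x-x')\|\,w_S(\xi').$$
For fixed spectators, wherever they are, at most $C(1+r)^{d(k+1)}$ configurations have $D_S\le r$. By (G1) and (G3), $\Gamma_S(z)$ therefore converges in norm to a local operator $\Gamma_S(E)$. With a single spectator, $|\xi-\xi'|\le C(D_S(\xi)+D_S(\xi'))$ on the support of the kernel, and (G1) suffices. Thus (G3) is needed only when $k\le M-2$, as in Eq. (5).

For $v=\omega u$ we combine the Schrödinger equation and the outgoing-wave condition into one operator,
$$L_m(z)v=\Bigl(\omega(H_m-z)u,\ \bigl(wJ_Su-\Gamma_S(z)\tilde B_Sv\bigr)_S\Bigr). \tag{9}$$
Its limit $L_m=L_m(E)$ is local. We prove by induction on $m$ that *$L_m$ is bounded below at momentum $K$ unless $E$ is an eigenvalue of $H_m(K)$.*

Assume this for $k<l<m$. Since $E\notin\mathcal E_l$, each $L_l$ is then bounded below at every $K$. By continuity the bound is uniform, so it also holds with the momentum unrestricted.

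**Distant spectators.** We first show that, for some $R$,
$$\|v\|\le C\|L_mv\|+C\|\mathbf 1(r_m\le R)v\|. \tag{10}$$
Otherwise there are unit vectors $v_n$ with $L_mv_n\to0$ and $\mathbf 1(r_m\le n)v_n\to0$. Call $r_l$ tight if
$$\lim_{\rho\to\infty}\limsup_n\|\mathbf 1(r_l>\rho)v_n\|=0.$$
Applying Eq. (4) with $\lambda=\omega$ to $\theta(r_k/\rho)\,\omega^{-1}v_n$ shows that $r_k$ is tight. The second component of Eq. (9) gives
$$e^{-2\alpha r_k}J_Sv_n=\Gamma_S(E)\tilde B_Sv_n+o(1).$$
Since $\|\mathbf 1(r_{k+1}>\rho)\Gamma_S(E)\|\to0$, it follows that $r_{k+1}$ is tight too.

But $r_m$ is not tight. So there is an $l$ with $k<l<m$ for which $r_l$ is tight and $r_{l+1}$ is not. Along a subsequence we can choose $\rho_n\to\infty$ such that
$$v_n'=\mathbf 1(r_l\le\sqrt{\rho_n})\,\theta(r_{l+1}/\rho_n)\,v_n$$
stays bounded away from zero. Locality and tightness give $L_mv_n'\to0$.

Split $v_n'=\sum_Tv'_{n,T}$ according to the set $T$ of the $l$ nearest particles. The supports are separated by distances of order $\rho_n$, so locality gives $L_mv'_{n,T}\to0$ for each $T$.

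Within distance $\sqrt{\rho_n}$ of the support of $v'_{n,T}$, the interactions with particles outside $T$ tend to zero. In that region, for $S\subset T$, the function $J_S$ and all the weights equal those of the subsystem $T$. These components of $L_m$, together with the first one, thus agree up to $o(1)$ with $L_l$ acting on that subsystem. Pin a particle outside $T$ and use the lower bound for $L_l$. We find $v'_{n,T}\to0$ for every $T$, a contradiction. This proves Eq. (10).

**Null vectors.** The last term in Eq. (10) has finite rank. Hence $L_m$ is bounded below unless $L_mv=0$ for some $v=\omega u\ne0$.

Such a $v$ decays exponentially. To see this, let $\lambda=\exp(\beta\min\{\operatorname{diam}\xi,n\})$. The diameter of $\xi$ differs by at most $CD_S$ from that of the spectators, which $\Gamma_S$ preserves. Thus $\|\lambda L_m\lambda^{-1}-L_m\|\le C\beta$ for small $\beta$, uniformly in $n$. Inserting $\lambda v$ into Eq. (10) bounds $\|\lambda v\|$ uniformly in $n$, as claimed.

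The sources $\sigma_S=B_Su$ therefore decay exponentially, and $J_Su=G_S(E)\sigma_S$. Conservation of probability takes the form
$$\sum_S\bigl(J_SB_S-B_S^*J_S\bigr)=\Bigl[H_m,\sum_SJ_S^2\Bigr]=0 .$$
It follows that the absolutely convergent sum
$$\sum_S\langle B_Su,J_Su\rangle=\sum_S\langle\tilde B_Sv,wJ_Su\rangle$$
is real. Hence $\sum_S\operatorname{Im}\langle\sigma_S,G_S(E)\sigma_S\rangle=0$. Each term is non-negative, so each vanishes. By (G2), every $J_Su$ is square summable. So $u$ is an eigenvector of $H_m(K)$, and the induction is complete.

### D. Scattering states

Fix $K$, write $H=H_M(K)$, and suppose also that $E$ is not an eigenvalue of $H$. By norm convergence, $L_M(z)$ is uniformly bounded below for $z$ near $E$.

Let $\operatorname{Im}z>0$ and $u=(H-z)^{-1}wf$. Equation (4) with $\lambda=\min\{\omega,n\}$ shows that $\omega u$ is square summable. Since $(H_S-z)J_Su=J_Swf+B_Su$, we have
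$$L_M(z)\,\omega u=\bigl(\omega wf,\ (\Gamma_S(z)J_Sf)_S\bigr).$$
This gives the limiting absorption principle
$$\|w(H-z)^{-1}w\|\le C . \tag{11}$$
By the theory of smooth operators [17], $H$ is then absolutely continuous on an open interval $\Delta\ni E$, and
$$\int\|we^{-iHt}\psi\|^2dt\le C\|\psi\|^2 \tag{12}$$
for $\psi$ with energy in $\Delta$. The bound on $\Gamma_S$ gives the same statements for $w_S$ and $H_S$.

We may replace $w$ by $\omega$ in Eq. (12). Let $\mathcal N$ be the norm of the map $\psi\mapsto\min\{\omega,n\}e^{-iHt}\psi$ from these states into $L^2([-t_0,t_0])$. Equation (4) gives $\mathcal N\le C|\Delta|\,\mathcal N+C$. Shrink $\Delta$ and let $n,t_0\to\infty$.

For $\psi$ and $\phi$ with energies in $\Delta$ under $H$ and $H_S$ respectively,
$$\frac d{dt}\langle e^{-iH_St}\phi,J_Se^{-iHt}\psi\rangle=i\langle w_Se^{-iH_St}\phi,\tilde B_S\,\omega e^{-iHt}\psi\rangle .$$
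By Cauchy–Schwarz, the operator $\mathbf 1_\Delta(H_S)e^{iH_St}J_Se^{-iHt}\mathbf 1_\Delta(H)$ and its adjoint converge strongly as $t\to\pm\infty$.

The vector $B_Se^{-iHt}\psi$ is square integrable and uniformly continuous in $t$, so it tends to zero. The same is then true of $[F(H_S)J_S-J_SF(H)]e^{-iHt}\psi$, first for polynomials $F$ and then for continuous $F$. The limits therefore preserve energy, and the left projector can be dropped. We obtain states $\phi_S$ with
$$J_Se^{-iHt}\psi-e^{-iH_St}\phi_S\to0,\qquad\sum_S\|\phi_S\|^2=\|\psi\|^2 . \tag{13}$$

It remains to remove $J_S$. For every $\rho$,
$$1-J_S\le\mathbf 1\Bigl(\max_{i\in S}|y_i-x|>\rho\Bigr)+\mathbf 1(D_S\le\rho).$$
On $e^{-iH_St}\phi_S$ the first term is small for large $\rho$, uniformly in $t$. This is because $F(H_k(K))$ is compact and continuous in $K$ when $F$ is supported outside $\Sigma_{k-1}$. The second term tends to zero by the analogue of Eq. (12). Thus $(1-J_S)e^{-iH_St}\phi_S\to0$. Multiplying the first relation in Eq. (13) by $J_S$ and summing over $S$ gives Eq. (3).

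Conversely, take a family $(\phi_S)$ with energies in $\Delta$ that is compatible with the statistics. We have $B_S^*e^{-iH_St}\phi_S\to0$, so the same argument for the adjoint shows that $e^{iHt}\sum_SJ_Se^{-iH_St}\phi_S$ converges. Its limit $\psi$ satisfies Eq. (13) with the given family.

Outside $\Sigma_{M-1}$ the spectrum of $H$ is discrete. Inside it, the intervals $\Delta$ cover everything except $\mathcal X_M$ and a countable set, and a countable set carries no continuous spectrum. Adding up countably many disjoint energy pieces gives our main result.

**Completeness theorem.** *Let $M$ and $d$ be arbitrary, and let $I$ be a Borel set containing at most countably many points of $\mathcal X_M$. Then, for every $K$, the operator $H_M(K)$ has no singular continuous part in $I$, and scattering is complete in $I$.*

### E. Three particles

If $H_0=0$ and $M=2$, then $\mathcal U_0$ and $\mathcal E_0$ are empty and $\mathcal E_1\subset\{0\}$. No hypothesis remains.

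The proof also covers the case in which all three pairs interact. Use the three pair distances in place of the $|y_j-x|$, let $S$ label a pair, and take $k=1$. There is one spectator, so (G3) is not needed. Since $r_3\le2r_2$, tightness of $r_2$ gives Eq. (10) without induction. All other steps are unchanged.

Hence *three particles projected onto a gapped flat band, with exponentially decaying pair interactions, are asymptotically complete at all energies and in every dimension.* Every unbound state ends as a moving pair and one particle at rest.

### F. Example: Contact interactions

We now verify the hypothesis for every $M$ in two models. Let $d\ge2$. Select one site per cell, and let $f_x$ be its normalised projection onto a gapped flat band. Assume that the flat-band weight on this site is nonzero at every momentum. The $f_x$ then form a Riesz basis of their span. This holds, for instance, at the vertex sites of Tasaki's decorated lattices [1], which generalise the sawtooth.

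Let $c_x^\dagger$ create $f_x$, let $n_x=c_x^\dagger c_x$, and let $\Lambda$ be the adjacency operator of $\mathbb Z^d$. The models are
$$H^{\rm(a)}=\Lambda+U\sum_x|x\rangle\langle x|\,n_x,\qquad H^{\rm(b)}=\sum_{|x-x'|=1}|x\rangle\langle x'|\,c_x^\dagger c_{x'} .$$
Model (a) is a mobile zero-range impurity among flat-band fermions or bosons. In model (b) the majority particles are bosons, and no particle can move alone. The $n_x$ do not commute unless the $f_x$ are orthogonal, so the majority particles recoil.

In both models the smallest mobile cluster has dispersion $2\sum_i\cos K_i$, and we take $I=(-2d,2d)$. This analytic band has curved level surfaces near its maximum, so it is nowhere unidirectional. The bands of larger clusters lie outside $I$ by definition. We need only control embedded eigenvalues.

A particle orthogonal to all the $f_x$ is inert. Sectors containing one contribute only eigenvalues of smaller systems with unrestricted momentum, which form a countable set.

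In the remaining sector, an embedded eigenvector $u$ with $E\in I\setminus\{0\}$ gives a nonzero solution of
$$\bigl((\Lambda-E)\varphi\bigr)(x)=F(n_x)\,\varphi(x),\qquad F(0)=0, \tag{14}$$
where $\varphi(x)$ is a state of at least one majority particle. In (a), $\varphi=u$ and $F(n)=-Un$. In (b), $\varphi(x)=c_xu(x)$ obeys $E\varphi(x)=(1+n_x)(\Lambda\varphi)(x)$, so $F(n)=-En/(1+n)$. Since $n_x$ has finite spectrum, we may take $F$ to be a polynomial.

Expand $\varphi(x)$ in products $f_{y_1}\otimes f_{y_2}\otimes\cdots$, with coefficients $\varphi(x;\mathbf y)$. In this basis $n_x$ only moves particles to $x$. If the right side of Eq. (14) is nonzero at $(x,\mathbf y)$, two things follow:

1. Some entry of $\mathbf y$ equals $x$.
2. We have $\varphi(x;\mathbf y')\ne0$ for some $\mathbf y'$ obtained from $\mathbf y$ by changing only entries equal to $x$.

For fixed $\mathbf y$, the function $\varphi(\cdot\,;\mathbf y)$ is square summable, and its image under $\Lambda-E$ has finite support. For $d\ge2$ and $|E|<2d$, such a function has finite support itself. This is the lattice Rellich theorem of Isozaki and Morioka [18].

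Define the height of a cell as the sum of its coordinates, and let $\nu(x,\mathbf y)$ count the entries of $\mathbf y$ strictly higher than $x$. Among the nonzero coefficients choose one with minimal $\nu$. We may take $x$ on the top level of the support of $\varphi(\cdot\,;\mathbf y)$.

One level higher, the generating Laurent polynomial of $(\Lambda-E)\varphi(\cdot\,;\mathbf y)$ is $z_1+\dots+z_d$ times that of the top level. For $d\ge2$ this product is not a monomial. So Eq. (14) is nonzero at two cells $x'\ne x''$ of that level, and both are occupied in $\mathbf y$.

Property 2 at $x'$ now gives a nonzero coefficient $\varphi(x';\mathbf y')$. Every particle counted by $\nu(x',\mathbf y')$ was already counted by $\nu(x,\mathbf y)$, while those at $x''$ no longer count. This contradicts minimality, so Eq. (14) has no such solution.

We conclude that *for $d\ge2$, every $M$ and every real $U$, both models are asymptotically complete throughout $(-2d,2d)$, with no singular continuous spectrum there.*

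### G. Example: An endless collision

Unidirectional bands can destroy completeness as soon as Eq. (5) allows it, namely for four flat-band particles. Our construction uses Feynman's idea of a Hamiltonian that advances along a chain of configurations [19].

Take $d=1$, $H_0=0$, fermions $c_x$ in orthonormal orbitals, and a minority particle with internal states $\mathsf r,\mathsf a,\mathsf b,\mathsf l$. The pair interaction is
$$\begin{aligned}\sum_x\Bigl(&|\mathsf r,x{+}1\rangle\langle\mathsf r,x|\,c^\dagger_{x+1}c_x+|\mathsf a,x\rangle\langle\mathsf r,x|\,c^\dagger_{x+2}c_{x+1}+|\mathsf b,x{+}1\rangle\langle\mathsf a,x|\,c^\dagger_{x+1}c_x\\&+|\mathsf l,x\rangle\langle\mathsf b,x|\,n_{x+1}+|\mathsf l,x{-}1\rangle\langle\mathsf l,x|\,c^\dagger_{x-1}c_x+|\mathsf r,x\rangle\langle\mathsf l,x|\,n_{x-1}\Bigr)+{\rm h.c.}\end{aligned}$$
Let $(\mathsf s,x;\ell)$ have the minority particle in state $\mathsf s$ at $x$, and fermions at $0<x<\ell$. Because of Pauli blocking, the only nonzero matrix elements involving the following states, with $\ell\ge2$, are those indicated:
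$$(\mathsf b,\ell{-}1;\ell)\to(\mathsf l,\ell{-}1;\ell)\to\dots\to(\mathsf l,1;\ell)\to(\mathsf r,1;\ell)\to\dots$$
$$\dots\to(\mathsf r,\ell{-}1;\ell)\to(\mathsf a,\ell{-}1;\ell{+}1)\to(\mathsf b,\ell;\ell{+}1).$$
All of them equal one. The pair shuttles between the outer fermions and pushes one of them outwards on each round.

At every $K$ these states span an invariant subspace. On it, $H_3$ is the adjacency operator of a half-line, which has no eigenvectors. Round $\ell$ contains $2\ell$ states, and propagation along the half-line has finite speed. The diameter of the system is therefore $O(\sqrt{|t|})$ with probability tending to one. A free cluster recedes linearly in $t$, so Eq. (3) fails.

With only two fermions, the pair leaves for good after one reflection. Three-body bound states are thus immobile and $\mathcal E_2$ is countable. The failure is due to $\mathcal U_1$ alone.

This interaction is a projected density–density potential. For each species, let $e_\mu$ be the orthonormal orbitals. Introduce a lattice site $s$ for each vector $f_s$ of the form $\kappa e_\mu$ or $\kappa(e_\mu+i^qe_{\mu'})$, where $q=0,\dots,3$ and $\mu\ne\mu'$ lie in equal or adjacent cells. Choose $\kappa$ so that $\sum_s|f_s\rangle\langle f_s|=1$.

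Then $p_{ss'}=\langle f_s|f_{s'}\rangle$ is a finite-range projector, and $h=1-p$ has a gapped flat band at zero. The projected densities are $|f_s\rangle\langle f_s|$, and by polarisation they span all the one-body operators used above. The interaction is therefore a finite-range combination of their products, with coefficients that can be taken real by Hermiticity.

## IV. Discussion

The projection found by Valiente and Zinner is exact for any number of particles and needs no gap, apart from a countable set of couplings that can be nonempty. At other energies a cluster moves among particles that cannot move alone. For three flat-band particles it always escapes. For any number of majority particles it escapes at all energies outside the set (5). The mechanism is that a curved Fermi surface spreads the outgoing wave, so little of it reaches a distant spectator. Without that spreading, four particles can collide forever.

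The completeness theorem has limits. It concerns band-projected majority particles and, beyond three bodies, assumes that they do not interact with one another. For larger systems we have excluded embedded clusters only in the models and energy range of Section III F. We expect such clusters to be absent for generic interactions, but have not proved this. Nor do we know whether they really obstruct completeness.
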